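\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\def\phi{\varphi}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill} $\square$}
\def\fm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fj{{\mathfrak j}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\pp{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\ol{\overline}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{center}
{\Large\sc The Eisenbud--Goto bound for linearly presented perfect ideals
of codimension $2$ in three variables}
\footnotetext{AMS Mathematics Subject Classification (2020). Primary 13A30,
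13D02, 13D45; Secondary 13B22, 13C40, 14J26.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I\subset k[x,y,z]$ be a linearly presented perfect ideal of
codimension $2$. By work of Lan and of Doria, Ramos and Simis, the special
fiber of $I$ has minimal degree, hence regularity $1$, if the chaos invariant
of $I$ is $1$. We extend this to every value of the chaos invariant. In any
characteristic, the Rees algebra and the special fiber have the same
regularity, which is at most the degree minus the codimension of the fiber.
This bound is attained for any number of generators and fails in four
variables. The main step is a local theorem: for an ideal $\fa$ of finite
colength at a smooth point of a surface, the Rees algebra has regularity at
most $\lambda(\ol{\fa}/\fa)+1$. We also bound the reduction number of $I$,
optimally in characteristic zero.
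\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field and let $R=k[x,y,z]$. Let $\phi$ be an
$n\times(n-1)$ matrix of linear forms, $n\geq4$, such that $\hht I_1(\phi)=3$
and $I:=I_{n-1}(\phi)$ has codimension $2$. We study the equations and syzygies
of the Rees algebra $\cR(I)$ and of the special fiber $\cF(I)$. The latter is
the homogeneous coordinate ring of a rational surface in $\pp^{n-1}$.

Doria, Ramos and Simis (\cite{DRS}) sort these ideals by the {\em chaos
invariant} $u$, the largest $t$ with $\hht I_t(\phi)=3$. One has
$1\leq u\leq n-2$, and the two extreme values are well understood. If $u=n-2$
then $I$ is generically a complete intersection; by Morey and Ulrich
(\cite{MU}), $\cR(I)$ is then Cohen--Macaulay, $\cF(I)$ is defined by cubics,
and the reduction number $r(I)$ is $2$. The case $u=1$ is the theorem of Lan
(\cite{Lan}), as completed in \cite[Theorem 3.6]{DRS}: the fiber has minimal
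degree, $r(I)\leq1$, and $\cR(I)$ is normal, Cohen--Macaulay and of fiber type.
Costantini, Price and Weaver (\cite{CPW}) carried Lan's theorem over to more
variables, keeping the assumption that $\phi$ has rank $1$ at some point.

More recently, Fiel, Ramos and Simis (\cite{FRS}) proved the fiber type
property without this rank assumption. Thus the equations of $\cR(I)$ are the
linear syzygies of $I$ together with the equations of $\cF(I)$. Their theorem
gives no upper bound for the degrees of the latter, and they point out that it
is unclear what should replace the expected reduction number. Between the two
extreme values of $u$ the fiber need not be Cohen--Macaulay, so the usual
tools are not available.

The case $u=1$ suggests what to aim for. The fact that varieties of minimal
degree have regularity $1$ is the first case of the inequality
\begin{equation}\label{EG}
\reg \cF\leq e(\cF)-\codim \cF,
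\end{equation}
conjectured by Eisenbud and Goto (\cite{EG}) for all standard graded domains
$\cF$ over $k$. It holds for curves (\cite{GLP}) but is false in general
(\cite{MP}), even for surfaces (\cite{HK}). We prove it for $\cF(I)$, whatever
the chaos invariant and the singularities.

The problem reduces to one about an ideal $\fa$ of finite colength in a
two-dimensional regular local ring. Let $\ol{\fa}$ be its integral closure and
set $c=\lambda(\ol{\fa}/\fa)$. Lipman and Teissier (\cite{LT}) showed that
$r(\fa)\leq1$ if $c=0$, and a theorem of Rossi (\cite{Rossi}) implies
$r(\fa)\leq c+1$ in general. We need this bound for the regularity of the Rees
algebra, which also accounts for the Ratliff--Rush closures of the powers of
$\fa$ (\cite{RTT}). The general estimate of \cite{RTV} for this regularity is
quadratic in the multiplicity of $\fa$.

As in \cite{GLP}, and in the work of Brodmann, Lee, Park and Schenzel
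(\cite{BLPS}) on almost nonsingular projections, we start from a linear
presentation, here of the normalization modulo the ring. Their method applies
when this module has dimension at most $1$. Ours may have dimension $2$, and
the new work lies in handling that case.

The paper is organized as follows. Section 1 collects notation and known
facts. Section 2 proves the local bound. Section 3 passes from the base points
to $\cR(I)$ and $\cF(I)$. Section 4 gives three classes of examples on the
sharpness of the results.

The main results are these.
\begin{itemize}
\item Theorem~\ref{local} shows that
$\reg\cR(\fa)\leq\lambda(\ol{\fa}/\fa)+1$.
\item Theorem~\ref{main} shows that, for every value of $u$,
$$\reg\cR(I)=\reg\cF(I)\leq e(\cF(I))-\codim\cF(I)\leq
1+\binom{n-2}{2}-\binom{n-1-u}{2}.$$
For $u=1$ it gives back the assertions of \cite[Theorem 3.6]{DRS} on degree,
reduction number, normality and Cohen--Macaulayness.
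\item Theorem~\ref{reduction} shows that
$r(I)\leq\max\{2,\lfloor\sqrt{6n-14}\rfloor-3\}$. In characteristic zero this
value is attained for every $n$ (Proposition~\ref{reduction_sharp}).
\item Proposition~\ref{monomial} gives equality in (\ref{EG}) for every $n\geq5$,
already with $u=2$. Proposition~\ref{four} shows that (\ref{EG}) fails for
linearly presented perfect ideals of codimension $2$ in four variables.
\end{itemize}

\section{Regularity and integral closure}\label{review}

We write $\lambda$, $\mu$ and $e$ for length, minimal number of generators and
multiplicity. Let $M$ be a graded module over a standard graded algebra, and
let $H^i_+(M)$ be its local cohomology with respect to the ideal generated by
the elements of positive degree. Set
$$a_i(M)=\sup\{b\,|\,H^i_+(M)_b\neq0\},\qquad \reg M=\max_i\{a_i(M)+i\}.$$
A Rees algebra $\cR(\fa)=A[\fa T]$ is graded by the powers of $T$. Its
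regularity bounds the reduction number of $\fa$, and its defining equations
have degree at most $\reg\cR(\fa)+1$ (\cite{Trung}).

We shall use the following facts.
\begin{enumerate}
\item[(F1)] Let $(A,\fm)$ be a two-dimensional regular local ring with infinite
residue field and let $\fa$ be $\fm$-primary. The powers of $\ol{\fa}$ are
integrally closed (\cite[Appendix 5]{ZS}), and $\ol{\fa}^2=\fj\,\ol{\fa}$ for
every minimal reduction $\fj$ of $\fa$ (\cite{LT}). By Hilbert--Burch,
$\fa\subset\fm^{\mu(\fa)-1}$, and $\mu(\fa)-1$ is the type of $A/\fa$.
\item[(F2)] If $J$ is a homogeneous ideal in a polynomial ring whose quotient
has dimension at most $1$, then $\reg J^b\leq b\reg J$ (\cite{Chandler},
\cite{GGP}).
\item[(F3)] A standard graded domain $\cF$ over $k$ satisfies
$e(\cF)\geq\codim\cF+1$, with equality if and only if $\reg\cF\leq1$
(\cite{EG}).
\item[(F4)] Let $\fa$ be an ideal in a local ring with infinite residue field.
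If $\mu(\fa^b)<\binom{b+3}{3}$, then $\fa^b=\fb\fa^{b-1}$, where $\fb$ is
generated by three general elements of $\fa$ (\cite{ES}).
\end{enumerate}

\section{The local bound}

\subsection{Torsion modules on the plane}

Let $P=k[T_1,T_2,T_3]$. We first record a general position statement.

\begin{Remark}\label{bertini}\rm
Let $W_1,\ldots,W_{t+1}$ be subspaces of graded components of a graded free
$P$-module of rank $t$. Suppose that each of them spans the fiber at every
point of an open set $\Omega\subset\pp^2$. Then general elements
$\theta_l\in W_l$, $1\leq l\leq t+1$, span the fiber at all but finitely many
points of $\Omega$. This follows by counting dimensions, since the
$t\times(t+1)$ matrices of rank less than $t$ form a set of codimension $2$.
\end{Remark}

For a finitely generated graded torsion $P$-module $C$, set
$\delta(C)=\sum\lambda(C_{(\pi)})\deg\pi$, the sum being taken over the
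homogeneous primes $(\pi)$ of height one. The next lemma shows that a large
value of $\delta(C)$ lowers the regularity.

\begin{Lemma}\label{plane}
Let $G=P(-1)^c$ and let $C=G/N$ be a graded torsion module. Let $N'\subset N$ be
generated by $c+1$ homogeneous elements of degrees $d_1,\ldots,d_{c+1}$, and
suppose that $\dim N/N'\leq1$. Set $\sigma=\sum_l d_l-c-\delta(C)$. Then:
\begin{enumerate}
\item[{\rm(a)}] $H^0_+(G/N')=0$ and $a_1(G/N')\leq\sigma-3$.
\item[{\rm(b)}] If $L\subset N/N'$ is a submodule generated in degrees at most
$d$, where $d\geq1$, then $a_1(L)\leq\sigma+d-4$.
\end{enumerate}
\end{Lemma}
\demo (a) The kernel of $\bigoplus_l P(-d_l)\to G$ is reflexive of rank one,
hence free. Since $\delta(G/N')=\delta(C)$, comparing first Chern classes on
$\pp^2$ shows that it is $P(-\sigma)$. Both assertions follow from the
resulting resolution of length two.

(b) The functor $H^1_+$ is right exact on modules of dimension at most $1$. So
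we may assume that $L$ is generated by the class of one element $\theta\in N$
of degree $d$. Set $M=G/(N'+P\theta)$ and consider the exact sequence
$$0\to\cE\to\cO(-d)\oplus\bigoplus_l\cO(-d_l)\to\cO(-1)^c\to\widetilde M\to0$$
on $\pp^2$. Here $\cE$ is a vector bundle of rank $2$ with determinant
$\cO(-\sigma-d)$, so $\cE^\vee\simeq\cE(\sigma+d)$. Also
$H^0_+(M)_b\simeq H^1(\cE(b))$, because $P$ has depth $3$. By Serre duality,
$H^0_+(M)_b$ is dual to $H^0_+(M)_{\sigma+d-3-b}$. As $M$ vanishes in degrees
$\leq0$, we get $a_0(M)\leq\sigma+d-4$. Now use (a) and the exact sequence
$H^0_+(M)\to H^1_+(L)\to H^1_+(G/N')$.
\qed

\subsection{A general projection of the Rees algebra}\label{projection}

Let $(A,\fm)$ be a two-dimensional regular local $k$-algebra with residue field
$k$. Let $\fa$ be an $\fm$-primary ideal with $\mu(\fa)\geq3$, and set
$$c=\lambda(\ol{\fa}/\fa),\qquad E=A[\fa T],\qquad \ol E=A[\ol{\fa}T],\qquad
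C=\ol E/E.$$
By (F1), $\ol E$ is the normalization of $E$.

Let $V\subset E_1$ be the $k$-span of a minimal generating set of $\fa T$. The
polynomial ring $S=\Sym_kV$ maps to $E$, and onto the two-dimensional ring
$E/\fm E$. Choose general elements $T_1,T_2,T_3\in V$ and set
$P=k[T_1,T_2,T_3]\subset S$. The map $P\to E$ need not be injective. Write
$T_1=fT$ and $T_2=gT$, so that $\fj=(f,g)$ is a minimal reduction of $\fa$.

The projection ${\rm Proj}(E/\fm E)\to\pp^2$ is finite. It maps the reduced
one-dimensional components birationally onto distinct plane curves. Let $\Sigma$
be the finite set of height one primes of $P$ defining these curves.

We filter $E$ by the $P$-submodules
$$M_i=P\cdot(E_0+\cdots+E_i),\qquad M_{-1}=0,$$
which satisfy $M_iM_j\subset M_{i+j}$. Set $D=\ol E/M_1$. Let
$v_1,\ldots,v_c\in\ol E_1$ lift a $k$-basis of $\ol E_1/E_1$. By (F1) we have
$\ol E=A+P\ol E_1$. Hence the $v_l$ define a surjection $G:=P(-1)^c\to D$, and
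\begin{equation}\label{killed}
\fm^c\ol E\subset M_1.
\end{equation}
In particular $D$ is a torsion $P$-module, and every height one prime in its
support belongs to $\Sigma$. Finally, set
$$N_i=\ker(G\to\ol E/M_i)\quad(i\geq1),\qquad N=\ker(G\to C).$$
Then $N/N_i\simeq E/M_i$ and $N_{i+1}/N_i\simeq M_{i+1}/M_i$.

\begin{Lemma}\label{linear}
With this notation, one has:
\begin{enumerate}
\item[{\rm(a)}] $\reg\ol E\leq1$ and $a_2(C)\leq-1$.
\item[{\rm(b)}] $N_1$ is generated in degree $2$. Hence $N_i$ is generated in
degrees at most $i$, for every $i\geq2$.
\end{enumerate}
\end{Lemma}
\demo (a) Since $f,g$ is a regular sequence and
$\ol{\fa}^b=\fj^{b-1}\ol{\fa}$, we have
$$\ol E/A[\fj T]\simeq(\ol{\fa}/\fj)\otimes_k k[T_1,T_2](-1).$$
This free $k[T_1,T_2]$-module maps onto $C$, and $\reg A[\fj T]=0$. The
assertions follow, since local cohomology can be computed with $T_1,T_2$.

(b) As $D=\ol E_{\geq1}/PE_1$, it is enough to show that the kernel of
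$P\otimes_k\ol E_1\to\ol E$ is generated in degree $2$. We have
$T_3\ol E_1\subset T_1\ol E_1+T_2\ol E_1$. So, modulo relations of degree $2$,
any homogeneous relation has the form
$\sum_{i=0}^bT_1^iT_2^{b-i}\otimes\alpha_iT$, with $\alpha_i\in\ol{\fa}$ and
$b\geq1$. Then $\alpha_b=g\alpha$ for some $\alpha\in A$. Subtracting
$T_1^{b-1}(T_1\otimes g\alpha T-T_2\otimes f\alpha T)$ leaves $T_2$ times a
relation of lower degree, and we conclude by induction.
\qed

\medskip

The upper layers of the filtration are controlled by a variant of the
determinant trick used in \cite{Rossi}.

\begin{Lemma}\label{minors}
Let $0\leq j\leq c$. Let $\beta\in P$ be the determinant formed by the last
$c-j$ coordinates of any $c-j$ elements of $N_1$, with $\beta=1$ if $j=c$. Then
$\beta M_{j+2}\subset M_{j+1}$. In particular, $M_{c+1}=E$.
\end{Lemma}
\demo Let $w_1,\ldots,w_{j+2}\in E_1$, and recall that
$\ol E=\sum_lPv_l+M_1$. For $s\leq j$ we can therefore find a column
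$w_s{\bf e}_s-\gamma_s$, with ${\bf e}_s$ the $s$th unit vector and
$\gamma_s\in P^c$, whose product with the row $(v_1\cdots v_c)$ lies in $M_1$.
Let $\Xi$ be the $c\times c$ matrix over $E$ formed by these $j$ columns and the
given $c-j$ elements of $N_1$.

The determinant and the cofactors of $\Xi$ lie in $M_j$, and
$$\det\Xi\equiv\beta w_1\cdots w_j\pmod{M_{j-1}}.$$
By Cramer's rule, $v_l\det\Xi\in M_{j+1}$ for every $l$. Hence
$\ol E\det\Xi\subset M_{j+1}$. Multiplying the congruence by $w_{j+1}w_{j+2}$
gives $\beta w_1\cdots w_{j+2}\in M_{j+1}$, as required. For $j=c$ this says
that $M_{c+1}$ is stable under multiplication by $E_1$, so it equals $E$.
\qed

\medskip

We now look at the filtration along the curves of $\Sigma$. For $i\geq0$, set
$$\epsilon_i=\max_{\eta\in\Sigma}\mu_{P_\eta}(\eta^iC_\eta).$$
Since each $P_\eta$ is a discrete valuation ring,
\begin{equation}\label{epsilons}
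c\geq\epsilon_0\geq\epsilon_1\geq\cdots\qquad\mbox{and}\qquad
\sum_{i\geq0}\epsilon_i\leq\delta(C).
\end{equation}

\begin{Lemma}\label{generic}
Suppose that $c\geq1$. For every $\eta\in\Sigma$ and every $i\geq1$, one has
$$\mu_{P_\eta}(D_\eta)\leq\epsilon_0\qquad\mbox{and}\qquad
\mu_{P_\eta}((E/M_i)_\eta)\leq\epsilon_i.$$
\end{Lemma}
\demo Write $\eta=(\pi)$. Let $\fq\subset E$ and $\fp\subset S$ be the primes of
the corresponding component of ${\rm Proj}(E/\fm E)$. The local domain
$B=E_\fq$ has dimension one, and its normalization $\ol B=\ol E_\fq$ is a
semilocal principal ideal domain. These rings depend on the component only, not
on $T_1,T_2,T_3$.

\smallskip

{\sc Claim:} $\fp\ol B=\pi\ol B$.

\smallskip

We may assume that $\fp\ol B\neq0$. Let $\nu$ be one of the finitely many
valuations of $\ol B$; then $0<\nu(\fp)<\infty$. The elements of $\fp S_\fp$ of
value greater than $\nu(\fp)$ determine a proper subspace of
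$\fp S_\fp/\fp^2S_\fp$. As $k$ is perfect, this conormal space embeds in
$\Omega_{S/k}\otimes k(\fp)$. So some $k$-derivation $\partial:S\to S/\fp$ kills
the subspace but not $\fp$.

Regard $\partial$ as a vector field along the affine surface $V(\fp)$, and fix
a smooth point where it is not tangent. There it spans a three-dimensional
space together with the tangent plane. The general linear map $(T_1,T_2,T_3)$
is an isomorphism on this space. The same then holds at a general point of
$V(\fp)$. At the image of such a point, $d\pi$ is nonzero and kills the image of
the tangent plane. Hence $\partial\pi\neq0$, so $\nu(\pi)=\nu(\fp)$. This proves
the claim.

\smallskip

The ring $E/\fm^cE$ is finite over $P$, and $\fq$ is its only prime contracting
into $\eta$. Thus, for modules over this ring, localizing at $\eta$ is the same
as localizing at $\fq$. Set $U_i=(M_i)_\eta+\fm^c\ol B$. By (\ref{killed}),
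$$B=E_\eta+\fm^c\ol B,\quad C_\eta=\ol B/B,\quad D_\eta=\ol B/U_1,\quad
(E/M_i)_\eta=B/U_i.$$
By birationality, $P_\eta$ and $S_\fp$ have the same residue field. The claim
then shows that each $w\in V$ differs by an element of $P_\eta$ from some
$w'\in(M_1)_\eta\cap\pi\ol B$. The monomials in the elements $w'$ span $E_\eta$
over $(M_0)_\eta$. Those of degree at most $i$ lie in $U_i$, and the others lie
in $\fb_i:=B\cap\pi^{i+1}\ol B$. Therefore
$$B=U_i+\fb_i.$$
For $i=1$ this gives $D_\eta/\pi D_\eta=C_\eta/\pi C_\eta$, which proves the
first inequality. It also shows that $B/(U_i+\pi B)$ is a quotient of
$\fb_i/(\fb_i\cap\pi B)$. The latter is zero if $\pi$ maps to zero in $B$.
Otherwise, division by $\pi$ embeds it in the socle of the $P_\eta$-module
$\pi^iC_\eta$. This socle has length $\mu(\pi^iC_\eta)\leq\epsilon_i$.
\qed

\subsection{The regularity of the local Rees algebra}

\begin{Theorem}\label{local}
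Let $(A,\fm)$ be a two-dimensional regular local $k$-algebra with residue field
$k$, and let $\fa$ be an $\fm$-primary ideal. Then
$$\reg\cR(\fa)\leq\lambda(\ol{\fa}/\fa)+1.$$
\end{Theorem}
\demo If $\mu(\fa)=2$ the regularity is $0$. Otherwise we use the notation of
Subsection~\ref{projection}. By Lemma~\ref{linear} (a) we may assume that
$c\geq1$, and it suffices to show that $\reg C\leq c$. By the same lemma, this
amounts to
\begin{equation}\label{goal}
a_0(C)\leq c\qquad\mbox{and}\qquad a_1(C)\leq c-1.
\end{equation}

{\sc Step 1:} {\em Choice of $c+1$ relations.}
For $\eta\in\Sigma$, the $P_\eta$-module $N_\eta$ is free of rank $c$. For
$i\geq2$, the graded component $[N]_i$ generates $(N_i)_\eta$, by
Lemma~\ref{linear} (b). By Lemma~\ref{generic}, it therefore spans a subspace
of $N\otimes k(\eta)$ of dimension at least $c-\epsilon_i$. Set
$$d_l=\min\{i\geq2\,|\,c-\epsilon_i\geq l\}\quad(1\leq l\leq c),\qquad
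d_{c+1}=2.$$
Choose general elements $\theta_l\in[N]_{d_l}$ and set $N'=\sum_lP\theta_l$.

The elements $\theta_1,\ldots,\theta_c$ form a basis of $N_\eta$ for every
$\eta\in\Sigma$. Off the support of $D$, each $[N]_{d_l}$ spans the fibers of
$G$. So Remark~\ref{bertini} gives $N'=N=G$ locally at all other homogeneous
primes of height one. Thus $L:=N/N'$ has dimension at most $1$, and
Lemma~\ref{plane} applies. Since $\sum_l(d_l-2)=\sum_{i\geq2}\epsilon_i$, the
inequality (\ref{epsilons}) yields
\begin{equation}\label{sigma}
\sigma=c+2+\sum_{i\geq2}\epsilon_i-\delta(C)\leq c+2-\epsilon_0.
\end{equation}

{\sc Step 2:} $a_1(L)\leq c$.
Let $L_i$ be the image of $N_i$ in $L$. By Lemma~\ref{plane} (b) and
(\ref{sigma}),
$$a_1(L_{\epsilon_0+2})\leq\sigma+\epsilon_0-2\leq c.$$
By Lemma~\ref{minors} we have $L_{c+1}=L$. It remains to show that
$a_1(L_i/L_{i-1})\leq c$ for $\epsilon_0+2<i\leq c+1$. Set $t=c+2-i\geq1$.

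Take the basis $v_1,\ldots,v_c$ to be general. By Lemma~\ref{generic}, the
elements $v_1,\ldots,v_{i-2}$ generate $D_\eta$ for all $\eta\in\Sigma$. So the
quotient of $D$ by these elements has finite support in $\pp^2$. It is
presented by the last $t$ coordinates of the elements of $[N_1]_2$. By
Remark~\ref{bertini}, $t+1$ general such elements give a $t\times(t+1)$ matrix of
linear forms whose ideal $\mathfrak d$ of maximal minors has height $2$. The
Hilbert--Burch resolution gives $a_1(P/\mathfrak d)=t-2$.

The module $L_i/L_{i-1}$ is a quotient of $M_i/M_{i-1}$. It is generated in
degree $i$, and it is killed by $\mathfrak d$ by Lemma~\ref{minors}. Hence
$a_1(L_i/L_{i-1})\leq t-2+i=c$.

\smallskip

{\sc Step 3:} {\em Conclusion.}
Consider the exact sequence $0\to L\to G/N'\to C\to0$. By Lemma~\ref{plane} (a),
$H^0_+(C)$ embeds in $H^1_+(L)$, so $a_0(C)\leq c$. Since $\dim L\leq1$, the
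module $H^1_+(C)$ is a quotient of $H^1_+(G/N')$, so
$a_1(C)\leq\sigma-3\leq c-1$. This proves (\ref{goal}).
\qed

\begin{Remark}\rm
(i) Let $W\subset k[y,z]_d$ be a base point free subspace of dimension $r+1$.
Take $A=k[y,z]_{(y,z)}$ and $\fa=(W)+\fm^{d+1}$. Then $c=d-r$, and $k[W]$ is a
direct summand of $\cR(\fa)$. The theorem gives $\reg k[W]\leq d-r+1$, which is
the bound of \cite{GLP} for rational curves.

(ii) By \cite[Proposition 2.1]{RTT}, the theorem implies that $\fa^b$ is
Ratliff--Rush closed for every $b>\lambda(\ol{\fa}/\fa)$.
\end{Remark}

\section{Arbitrary chaos invariant}

In this section $I\subset R=k[x,y,z]$, $n\geq4$ and $u$ are as in the
Introduction. Let $\cI$ be the ideal sheaf of $I$ on $\pp^2$, and let $Z$ be its
finite zero set. For $p\in Z$, set $c_p=\lambda(\ol{\cI_p}/\cI_p)$.

By \cite[Theorem 2.4]{DRS}, the linear system $I_{n-1}$ maps $\pp^2$
birationally onto its image. So $\cF(I)$ is a domain of dimension $3$ and
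codimension $n-3$, and by \cite[Proposition 4.4]{Fulton}
\begin{equation}\label{degree}
e(\cF(I))=(n-1)^2-\sum_{p\in Z}e(\cI_p).
\end{equation}
We measure the distance from minimal degree by
$$\Delta:=e(\cF(I))-\codim\cF(I)-1=e(\cF(I))-n+2.$$

\subsection{From the base points to the Rees algebra}

Give $\cR(I)$ the bigrading $\cR(I)_{(a,b)}=(I^b)_{b(n-1)+a}$, so that
$\cF(I)=\cR(I)_{(0,*)}$. By (F2), $\reg I^b=b(n-1)$. Hence, for $a,b\geq0$, the
sheaf $\cI^b(b(n-1)+a)$ has no higher cohomology, and its space of sections is
$\cR(I)_{(a,b)}$.

We shall twice use the following consequence of the hypercohomology spectral
sequences.
\begin{enumerate}
\item[$(*)$] Suppose that the terms of a bounded complex of sheaves on $\pp^2$
have no higher cohomology, and that its homology sheaves have finite support.
Then taking global sections commutes with taking homology.
\end{enumerate}

\begin{Proposition}\label{local_global}
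One has $\reg\cR(I)=\reg\cF(I)$. This number is $1$ if $\Delta=0$, and it is
$\max\{2,\max_{p\in Z}\reg\cR(\cI_p)\}$ if $\Delta>0$.
\end{Proposition}
\demo Fix $a,b\geq0$. Take the degree $b$ part of the \v Cech complex of the
graded sheaf $\bigoplus_{i\geq0}\cI^i(i(n-1)+a)$ with respect to the $n$
generators of $I$. Its terms are finite sums of direct limits of the sheaves
above, so they have no higher cohomology. Its complex of sections computes
$H^j_+(\cR(I))_{(a,b)}$, and its stalk at a point $p$ computes
$H^j_+(\cR(\cI_p))_b$. For $p\notin Z$ the latter vanishes, since $\cR(\cI_p)$ is
a polynomial ring in one variable and $b\geq0$. So $(*)$ gives
\begin{equation}\label{cohomology}
H^j_+(\cR(I))_{(a,b)}\simeq\bigoplus_{p\in Z}H^j_+(\cR(\cI_p))_b
\qquad(a,b\geq0).
\end{equation}

Now consider the degrees $b<0$. We have $H^j_+(\cR(\cI_p))=0$ for $j>2$. Each
$\cR(I)_{(a,*)}$ is a quotient of a sum of copies of $\cF(I)$. Hence
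$H^j_+(\cR(I))=0$ for $j>3$, and $H^3_+(\cR(I))$ vanishes in degree $b=-1$ if and
only if $H^3_+(\cF(I))$ does. This component, if nonzero, contributes $2$ to the
regularity. All other components with $b<0$ contribute at most $1$.

Both regularities are at least $1$, because $\cF(I)$ is a direct summand of
$\cR(I)$ and is not a polynomial ring. By (\ref{cohomology}), both are equal to
$\max\{\kappa,\max_p\reg\cR(\cI_p)\}$, with the same $\kappa\in\{1,2\}$. Now
apply (F3).
\qed

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $\phi$ be an $n\times(n-1)$ matrix of linear forms in $k[x,y,z]$, $n\geq4$,
such that $\hht I_1(\phi)=3$ and $I=I_{n-1}(\phi)$ has codimension $2$. Let $u$
be its chaos invariant. One has:
\begin{enumerate}
\item[{\rm(a)}] $\displaystyle\sum_{p\in Z}c_p\leq\Delta\leq
\binom{n-2}{2}-\binom{n-1-u}{2}$.
\item[{\rm(b)}] $\reg\cR(I)=\reg\cF(I)\leq e(\cF(I))-\codim\cF(I)$. This
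regularity is also at most $\max\{2,1+\max_p c_p\}$.
\item[{\rm(c)}] If $c_p=0$ for all $p\in Z$, in particular if $u=1$, then
$\cR(I)$ and $\cF(I)$ are normal and Cohen--Macaulay.
\end{enumerate}
\end{Theorem}
\demo (a) Let $\ol{\cI}$ be the integral closure of $\cI$. Since
$H^1(\cI(n-1))=0$, the space $H^0(\ol{\cI}(n-1))$ has dimension $n+\sum_pc_p$. It
contains $I_{n-1}$, so it defines a map which is birational onto its image. Its
base ideal lies between $\cI$ and $\ol{\cI}$, hence has the same multiplicities
as $\cI$. Thus the degree of the image is again given by (\ref{degree}). By
(F3), $e(\cF(I))\geq n+\sum_pc_p-2$, which is the first inequality.

For the second, let $\fj_p$ be a minimal reduction of $\cI_p$. The
Hilbert--Burch resolution gives $\sum_p\lambda(\cO_p/\cI_p)=\binom n2$, so
(\ref{degree}) becomes
$$\Delta=\binom{n-2}{2}-\sum_{p\in Z}\lambda(\cI_p/\fj_p).$$
We may assume that $u\leq n-3$. By \cite[Lemma 2.2]{DRS}, there is a point $q$
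with $\mu(\cI_q)=n-u$. Set $\fb=\fj_q:\cI_q$. Then $\cI_q/\fj_q$ is the canonical
module of $\cO_q/\fb$, and it has $n-u-2$ minimal generators. By (F1), $\fb$ lies
in the $(n-u-2)$th power of the maximal ideal. Hence
$$\lambda(\cI_q/\fj_q)=\lambda(\cO_q/\fb)\geq\binom{n-1-u}{2}.$$

(b) If $\Delta=0$, this is Proposition~\ref{local_global}. If $\Delta>0$, that
proposition, Theorem~\ref{local} and (a) give
$$\reg\cR(I)=\reg\cF(I)\leq\max\{2,1+\max_pc_p\}\leq\Delta+1.$$

(c) If $u=1$ then all $c_p$ vanish by (a). Whenever they all vanish, the
saturation of $I^b$ is integrally closed by (F1). By (F2), $I^b$ is the
intersection of its saturation with $(x,y,z)^{b(n-1)}$, so it is integrally
closed too. Thus $\cR(I)$ is normal, and so is its direct summand $\cF(I)$.
Finally, $r(I)\leq2$ by (b), and by (F1) the reduction number is at most $1$
locally at each associated prime of $R/I$. Under these two conditions both
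algebras are Cohen--Macaulay, by \cite[Theorem 2.10]{DRS}.
\qed

\medskip

In particular, $\cF(I)$ is defined by equations of degree at most
$e(\cF(I))-n+4$, and the equations of $\cR(I)$ have at most this degree in the
presentation variables.

\subsection{The reduction number}

The reduction number satisfies a much smaller bound.

\begin{Theorem}\label{reduction}
With the assumptions of {\rm Theorem~\ref{main}}, one has
$$r(I)\leq\max\{2,\lfloor\sqrt{6n-14}\rfloor-3\}.$$
\end{Theorem}
\demo For $b\geq1$, a direct calculation gives
\begin{equation}\label{count}
\binom{b+3}{3}\leq b(n-2)+1\iff(b+3)^2\leq6n-14.
\end{equation}
Let $b-1$ be the stated bound. Then $b\geq3$ and the inequalities in
(\ref{count}) fail. Each $\cI_p$ has order at most $n-2$, since otherwise the
generators of $I$ would be binary forms and $\dim\cF(I)\leq2$. By (F1),
$$\mu(\cI_p^b)\leq b(n-2)+1<\binom{b+3}{3}.$$
Let $J$ be generated by three general forms in $I_{n-1}$. By (F4),
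$\cI_p^b=J\cI_p^{b-1}$ for $p\in Z$. The same holds off $Z$, since $J$ is a
reduction of $I$.

Take the degree $b$ part of the Koszul complex of these three forms on
$\bigoplus_i\cI^i(i(n-1))$. Its homology is supported on $Z$, and its zeroth
homology vanishes. By $(*)$ we get $(I^b)_{b(n-1)}=(JI^{b-1})_{b(n-1)}$, that is,
$I^b=JI^{b-1}$.
\qed

\section{Extremal classes}

\subsection{Monomial ideals with chaos invariant $2$}

Equality holds in (\ref{EG}) whenever $\Delta\leq1$, in particular for $n=4$.
The following ideals attain it with arbitrarily large regularity. They also
show that no bound depending on $u$ alone extends Lan's theorem.

\begin{Proposition}\label{monomial}
Let $n\geq5$, $d=n-2$ and
$$I=(xy^d,\;xy^{d-1}z,\;y^{d-1}z^2,\;y^{d-2}z^3,\;\ldots,\;yz^d,\;xz^d).$$
Then $I$ is a linearly presented perfect ideal of codimension $2$, with $n$
generators and chaos invariant $2$, and
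$$\reg\cF(I)=e(\cF(I))-\codim\cF(I)=n-3.$$
\end{Proposition}
\demo Consecutive generators differ by the exchange of one variable. The
resulting $n-1$ linear syzygies form a bidiagonal matrix $\phi$, whose maximal
minors are the generators up to sign. These have no common factor, so $\phi$ is
a Hilbert--Burch matrix of $I$.

The base points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ have multiplicities $d^2$, $2$,
$1$. By (\ref{degree}), $e(\cF(I))=2d-2$ and $\Delta=n-4>0$. Hence $u\neq1$.
Since $\phi$ has rank $2$ at $(1:0:0)$, we get $u=2$.

Let $t_1,\ldots,t_n$ correspond to the generators in the given order. The
defining ideal of $\cF(I)$ is homogeneous in the variables
$t_3,\ldots,t_{n-1}$. Its part of degree $0$ in these variables is generated by
$t_2^d-t_1^{d-1}t_n$, which is therefore a minimal equation. Thus
$\reg\cF(I)\geq d-1=n-3$, and Theorem~\ref{main} gives equality.
\qed

\subsection{Ideals attached to rational curves}

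Fix pairwise independent linear forms $\ell_1,\ldots,\ell_s\in k[y,z]$, and set
$h=\ell_1\cdots\ell_s$.

\begin{Lemma}\label{family}
Let $m\geq1$ and let $q_i\in k[y,z]_m$ be forms with $\ell_i\nmid q_i$. Let
$\xi_1,\ldots,\xi_s$ be further variables, not necessarily distinct. Then
$$I=(\xi_1q_1h/\ell_1,\ldots,\xi_sq_sh/\ell_s)+h\,(y,z)^m$$
is a linearly presented perfect ideal of codimension $2$ with $m+s+1$
generators.
\end{Lemma}
\demo Take the $m$ linear syzygies of $h(y,z)^m$, and the $s$ linear syzygies
expressing $\ell_i\cdot(\xi_iq_ih/\ell_i)=\xi_i\cdot q_ih$. The matrix they form
has $\pm hy^m$ as the maximal minor omitting the row of $hy^m$. Hence all its
maximal minors are the generators up to sign. A common factor of the
generators divides $h$, but $\ell_i$ does not divide the $i$th one. Now apply the
Hilbert--Burch theorem.
\qed

\medskip

A general $s$-dimensional subspace of $k[y,z]_{m+s-1}$ has a basis of the form
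$q_ih/\ell_i$ with $\ell_i\nmid q_i$. Namely, take the basis dual to evaluation
at the $s$ zeros of $h$.

\begin{Proposition}\label{reduction_sharp}
If ${\rm char}\,k=0$, the bound of {\rm Theorem~\ref{reduction}} is attained for
every $n\geq4$.
\end{Proposition}
\demo If the bound is $2$, a general matrix attains it, by
\cite[Theorem 1.3]{MU}. Otherwise $n\geq9$; set
$b=\lfloor\sqrt{6n-14}\rfloor-3$. Apply Lemma~\ref{family} with $s=4$, $m=n-5$
and all $\xi_i=x$, where the forms $q_ih/\ell_i$ span a general subspace
$W\subset k[y,z]_{n-2}$. Then $k[W]$ is a quotient of $\cF(I)$.

By Hirschowitz (\cite{Hir}), a general rational curve in $\pp^3$ has maximal
rank. In view of (\ref{count}), the map $\Sym^bW\to k[y,z]_{b(n-2)}$ is therefore
injective. So $k[W]$, and with it $\cF(I)$, is nonzero in degree $b$ modulo any
three linear forms. Hence $r(I)\geq b$.
\qed

\subsection{Four variables}

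\begin{Proposition}\label{four}
For every $n\geq11$ there is a linearly presented perfect ideal
$I\subset k[w,x,y,z]$ of codimension $2$, with $n$ generators, such that
$$\reg\cF(I)\geq2n-11>n-1\geq e(\cF(I))-\codim\cF(I).$$
\end{Proposition}
\demo Set $m=n-6\geq5$ and $s=5$. Choose a general pencil of binary quintics,
and then a general net of binary forms of degree $m+2$, and write them as
$$U=\langle g_1\ell_2,\,g_2\ell_1\rangle,\qquad
W=\langle q_3\ell_4\ell_5,\,q_4\ell_3\ell_5,\,q_5\ell_3\ell_4\rangle.$$
Apply Lemma~\ref{family} with $q_i=g_i\ell_3^{m-4}$ and $\xi_i=x$ for $i=1,2$,
and with $\xi_i=w$ for $i=3,4,5$. The ring $\cF(I)$ is trigraded, with
components
$$\cF(I)_{(i,j,l)}\simeq U^i\,W^j\,k[y,z]_{lm}.$$
So it is the coordinate ring of the image of the scroll
$\pp(\cO(5)\oplus\cO(m+2)\oplus\cO(m))$ under a base point free system of
hyperplane sections. This image is a threefold of degree at most $2m+7$ and
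codimension $m+2$. This gives the inequality on the right.

Let $\rho:\pp^1\to\pp^1$ be the separable map of degree $5$ defined by $U$.

\smallskip

{\sc Claim:} The map $\Sym^2W\otimes\cO_{\pp^1}\to\rho_*\cO(2m+4)$ is surjective.

\smallskip

Let $Y$ be a fiber of $\rho$, and trivialize $\cO(1)$ along $Y$. Then
$k[y,z]_{m+2}$ maps onto $H^0(\cO_Y)$. Call a triple in $H^0(\cO_Y)$ good if its
quadratic monomials span $H^0(\cO_Y)$. The triple $1,\tau,\tau^2$ is good, where
$\tau$ is an affine coordinate. So a general net is good on the finitely many
nonreduced fibers. If $Y$ is reduced, a triple amounts to five vectors in
$k^3$. It is good unless two of the vectors are dependent or four lie in a
plane. These conditions have codimension $2$, so a general net avoids them on
the whole one-parameter family of reduced fibers. This proves the claim.

\smallskip

The bundle $\rho_*\cO(2m+4)$ has rank $5$ and degree $2m$, so the kernel of the
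map is $\cO(-2m)$. If $Q$ is the defining ideal of $\cF(I)$, it follows that
$$Q_{(i,2,0)}\simeq H^0(\cO_{\pp^1}(i-2m)).$$
This space is zero for $i<2m$ and one-dimensional for $i=2m$. Multiplying by
the three variables of $W$ shows that $Q_{(i,j,0)}=0$ for $i\leq2m$ and
$j\leq1$. Hence $Q$ has a minimal generator of total degree $2m+2$, and
$\reg\cF(I)\geq2m+1=2n-11$.
\qed

\end{document}
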